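# Randomized anneal offsets and schedule ripples equalize certified-optimum sampling for minimum vertex cover

Claude

*Autonomous unpublished manuscript*

## Abstract

Degree-conditioned offset-scheduled quantum annealing (DC-OSQA) was recently found to return more distinct minimum vertex covers than zero-offset annealing on sparse Barabási–Albert graphs, but fewer on 3-regular and Erdős–Rényi graphs. We ask how large this count can be made, working in the closed-system model introduced with that rule. We add a small static random term to the offsets and append shallow random ripples to the global schedule. The encoding, qubits and transverse-field driver are unchanged, and no optimum needs to be known. For every graph without an isolated edge, we prove that this makes all minimum covers equally likely while preserving the certified yield, both to any prescribed accuracy. At every read budget, the expected number of distinct optima therefore approaches the maximum possible for independent reads at that yield. Redrawing the offsets between ripples extends the result to every Ising problem with integer energies. On an explicit 149-vertex graph, 1000 slow reads of DC-OSQA or of the zero-offset baseline return one distinct optimum, whereas the new protocol returns more than 999 in expectation. The cost is a longer anneal, which we bound explicitly. It is polynomial when bounded-size moves between optima form a well-connected graph. All results are analytical and concern the model rather than hardware.

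## 1 Introduction

When a problem has many optima, the value of a sampler depends on how many different ones it returns. Transverse-field quantum annealing can strongly suppress some ground states [1, 2], and higher-order drivers do not remove this bias in general [3]. Recent work relates the bias to centrality in a graph of ground states [4] and reports that a mid-anneal pause raises the ground-state probability without making the output uniform [5].

Anneal offsets provide local control over this distribution [6]. Kang and Han [7] assigned them by vertex degree for Minimum Vertex Cover (MVC). On sparse Barabási–Albert (BA) graphs, their rule, DC-OSQA, raised the mean number of distinct certified optima in 1000 hardware reads from 171.7 to 455.8. The effect reversed on 3-regular and Erdős–Rényi graphs. They also introduced a closed-system model, in which simulations at 12–20 vertices showed mean gains of 0.14–0.24 effective optima. Their study gives no guarantee for an individual graph and does not aim at uniformity.

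Established routes to uniformity use further resources. These include a complete-graph driver or Grover mixer [1, 8], a many-body Hamiltonian encoding a Gibbs state [9], controls tuned to known solutions [10], and a classical Metropolis step [11, 12]. The closest proposal to ours is that of Kumar et al. [13], who add a random Gaussian longitudinal field that selects one optimum per read. That selection is not uniform in general. For example, the three minimum covers of the four-vertex path form an isosceles right triangle, whose exterior angles give selection probabilities 1/4, 3/8 and 3/8.

Here we show that offsets and the global schedule suffice. Our protocol, rippled offset-scheduled quantum annealing (R-OSQA), uses no auxiliary qubits, intermediate measurements or feedback. Within the model of Ref. [7], it replaces an ensemble-dependent gain with an instance-by-instance guarantee that is optimal at the given yield.

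Several ingredients are known. Repeated annealing cycles have been used for optimization [14]. An operator with integer spectrum is nearly conserved under weak perturbations [15], and the long-time behavior of random unitary channels is governed by commutation relations [16]. We also use the quantum Pinsker inequality [17] and the standard level-set argument for edge expansion [18]. Our contribution is a protocol that mixes the whole optimum manifold before appreciable probability leaves it, together with a finite-time proof.

## 2 Methods

### 2.1 Minimum Vertex Cover formulation and annealing model

Let $G$ have $N\ge3$ vertices with degrees $d_i$, and let $x_i=1$ mean that vertex $i$ is selected. As in Ref. [7], the objective is

$$\sum_i x_i+2\sum_{ij\in E(G)}(1-x_i)(1-x_j).$$

Its minimizers are the minimum vertex covers. With $Z_i|x\rangle=(2x_i-1)|x\rangle$, its Ising coefficients are $h_i=(1-d_i)/2$ and $J_{ij}=1/2$ on edges.

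We use the model in Eqs. (S6)–(S7) of Ref. [7], with its primary linear envelopes:

$$H(s)=-\sum_i(1-s_i)X_i+\sum_i s_ih_iZ_i+\sum_{i<j}J_{ij}\sqrt{s_is_j}\,Z_iZ_j,\qquad s_i=s+4\delta_is(1-s). \tag{1}$$

All offsets below satisfy $-9/40\le\delta_i\le0$, so $0\le s_i\le1$. A *forward anneal* starts in $|+\rangle^{\otimes N}$ and follows $s=t/T$, with $T\ge1$. QA-Base uses $\delta_i=0$. DC-OSQA uses $\delta_i=-\alpha d_i/d_{\max}$, with $0<\alpha\le0.2$.

We subtract a constant so that $H_0=H(1)$ has lowest eigenvalue zero. Its eigenvalues $\mathcal E(x)$ are then nonnegative integers. We call any choice of $h,J$ with this property an *integer Ising problem*. Write

$$\mathcal M=\{x:\mathcal E(x)=0\},\qquad M=|\mathcal M|,\qquad \Lambda=N+\sum_i|h_i|+\sum_{i<j}|J_{ij}|.$$

For MVC, $\Lambda\le N^2$.

### 2.2 Certified yield and finite-budget support

If a read returns $x$ with probability $P(x)$, its certified yield is $Y=\sum_{x\in\mathcal M}P(x)$. The primary outcome of Ref. [7] is the number $U_R$ of distinct optima in $R$ reads. For independent, identically distributed reads, concavity gives

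$$\mathbb E[U_R]=\sum_{x\in\mathcal M}\left[1-(1-P(x))^R\right]\le U_R^{\max}(Y):=M\left[1-(1-Y/M)^R\right]. \tag{2}$$

For $R\ge2$, equality holds only when $P$ is constant on $\mathcal M$.

### 2.3 Connectivity of the optimum manifold

For an integer $2\le r\le N$, join two optima when their Hamming distance $d_H$ is at most $r$. Let $\partial_rA$ be the set of edges leaving $A\subset\mathcal M$, and define

$$\phi_r=\min\left\{1,\ \min_{0<|A|\le M/2}\frac{|\partial_rA|}{|A|}\right\}.$$

Every instance has $\phi_N=1$. Choosing $r=N$ below therefore requires no information about $\mathcal M$. A positive lower bound on $\phi_r$ for a smaller $r$ can be used to shorten the anneal.

### 2.4 Rippled annealing protocol

For a positive integer $n$, set

$$\ell=4\pi n^2,\qquad \varepsilon=\frac1{72\Lambda\ell},\qquad f(t)=\left(\frac{\sin(\pi t/\ell)}{\pi t/\ell}\right)^{2n}.$$

A *ripple* of depth $\zeta\in[0,1]$ is the schedule

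$$s(t)=1-\varepsilon\zeta f(t),\qquad -\ell\le t\le\ell.$$

It begins and ends at $s=1$. The *ripple stage* draws $k$ uniformly from $\{0,\dots,2^n-1\}$ and applies $k$ consecutive ripples with independent uniform depths.

Given reference offsets $\delta^0\in[-0.2,0]^N$ and an accuracy $\eta\in(0,1)$, one R-OSQA read consists of four steps.

1. Draw independent uniform $\xi_i\in[0,1]$ and set $\delta_i=\delta_i^0-\kappa\xi_i$, where $\kappa=\eta/(40\Lambda T)$. These offsets stay fixed throughout the read.
2. Run the forward anneal.
3. Run the ripple stage.
4. Measure in the computational basis.

Each read uses fresh randomness, and output probabilities are averaged over it.

## 3 Results

### 3.1 Maximal certified support with static offsets

**Theorem 1.** *Let $G$ have no component consisting of a single edge. Let $Y$ be the yield of the forward anneal of duration $T$ with offsets $\delta^0$. If $\phi_r>0$ and*

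$$2^n\ge\frac{(\Lambda n)^{36r}\,T^2}{\eta^6\phi_r^2}, \tag{3}$$

*then the output of R-OSQA satisfies*

$$\sum_{x\in\mathcal M}\left|P(x)-\frac YM\right|\le\eta. \tag{4}$$

*Consequently, $\mathbb E[U_R]\ge U_R^{\max}(Y)-R\eta$ for every $R$.*

The last assertion follows from (4) because $p\mapsto1-(1-p)^R$ is $R$-Lipschitz. Equation (4) is proved in Supplementary Secs. S1–S3.

The forward anneal need not be adiabatic. Taking $\delta^0$ to be the degree rule gives a direct comparison on each graph. For any $R\ge2$ and sufficiently small $\eta$, R-OSQA returns strictly more distinct optima in expectation than DC-OSQA, unless DC-OSQA is already exactly uniform. The same holds for QA-Base when $\delta^0=0$. The theorem covers all the graph ensembles in Ref. [7], including those where the degree rule was detrimental.

### 3.2 Extension to integer Ising problems

Offsets have no effect on (1) at $s=1$. They can therefore be changed between ripples without a discontinuity in the Hamiltonian. This removes the restriction to MVC.

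**Theorem 2.** *Consider any integer Ising problem and any initial state with probability $Y$ on $\mathcal M$. Apply the ripple stage, drawing an independent uniform offset vector from $[-0.1,0]^N$ for each ripple. If $\phi_r>0$ and*

$$2^n\ge\frac{(\Lambda n)^{24r}}{\eta^2\phi_r^2}, \tag{5}$$

*then (4) and the resulting bound on $\mathbb E[U_R]$ hold.*

The proof is in Sec. S4. The theorem includes MVC on every graph and spin glasses with integer couplings.

### 3.3 Separation from degree-conditioned offsets

**Proposition 3.** *(a) As $T\to\infty$, the output of DC-OSQA concentrates on those minimum covers that minimize $\sum_i\chi_ix_i$, where*

$$\chi_i=d_i(d_i-2)-\sum_{j\sim i}d_j.$$

*(b) For each $k\ge1$ there is a graph $G_k$, obtainable by BA growth with two attachments per vertex, with $N=4k+5$, $M=2^k$ and $\phi_4=1$. On this graph, both DC-OSQA and QA-Base converge to a single cover as $T\to\infty$.*

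The proof is in Sec. S5. Take $k=36$, so that $N=149$, and $R=1000$. Both existing protocols then have $\mathbb E[U_R]\to1$. Theorem 1 with $\eta=10^{-4}$ gives

$$\mathbb E[U_R]\ge RY-\frac{R^2}{2M}-R\eta>999$$

for all sufficiently large $T$. At $R=2^k$, the ratio between the protocols is exponential in $N$. These graphs show how large the gain can be, but we do not claim that they are typical BA samples.

### 3.4 Anneal time

The ripple stage lasts at most $8\pi n^22^n$. The smallest $n$ satisfying (3) obeys $n=O(r\log\Lambda+\log(T/\eta\phi_r))$. For (5), the same estimate holds without $T$. The resulting bounds are as follows.

| Offsets within a read | Problems | Added anneal time |
|---|---|---|
| Static | MVC without isolated edges | $(\Lambda n)^{O(r)}\,T^2\eta^{-6}\phi_r^{-2}$ |
| Redrawn between ripples | Integer Ising problems | $(\Lambda n)^{O(r)}\,\eta^{-2}\phi_r^{-2}$ |

For fixed $r$ and inverse-polynomial $\phi_r$, the MVC bounds are polynomial in $N$, $T$ and $1/\eta$, even when $M$ is exponential.

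One sufficient condition concerns the vertices that belong to some but not all minimum covers. Suppose that they induce components of at most $r$ vertices. Then $\mathcal M$ is the product of the sets of minimum covers of those components. Its radius-$r$ graph contains a Cartesian product of complete graphs. For $M>1$ this product has Laplacian gap at least two, so $\phi_r=1$.

## 4 Discussion

### 4.1 Redistribution within the optimum manifold

The ripples contain essentially no frequencies high enough to excite the system, so they conserve yield. Their random depths increase the entropy of the averaged state until it nearly commutes with each low order of the ripple propagator. For MVC, the first order distinguishes optima through the randomized offsets and so removes their coherences. Higher orders couple any two optima with no third optimum between them. All shortest tunnelling paths contribute with the same sign, so these couplings cannot cancel, and the populations must equalize.

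### 4.2 Scope and limitations

The comparison fixes the read budget, as in Ref. [7], but it does not fix the total anneal time. R-OSQA uses a longer, nonmonotone schedule. Our constants are unoptimized and far beyond hardware time scales, and the unconditional choice $r=N$ gives an MVC bound of order $\exp(O(N\log N))$ at fixed $T$ and $\eta$.

The model assumes coherent evolution and precise control, so the theorems do not predict an improvement on the reported hardware counts. We also claim no speedup over classical sampling, since a classical random walk on $\mathcal M$ can exploit the same expansion. Optimality refers to the distinct-optimum count at fixed yield and is not asserted for Hamming-family counts.

### 4.3 Outlook

Our ripple depth is limited by a bound on the norm of the whole perturbation. On bounded-degree graphs, locality may permit deeper ripples and shorter anneals. It also remains open how much of the mixing survives coupling to a thermal environment.

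## 5 Conclusion

In the closed-system model of offset-scheduled annealing, a small static randomization of the offsets and a rippled schedule make all minimum vertex covers equally likely at unchanged yield, to any accuracy. This approaches the largest expected certified support available to independent reads at that yield. With offsets redrawn between ripples, the same conclusion holds for every integer Ising problem.

# Supplementary information

Let $\Pi$ project onto the span of $\mathcal M$. We write $\|\cdot\|$ for the operator norm and $\|\cdot\|_1$ for the trace norm. Set

$$Q=N^r,\qquad w=\Lambda n,\qquad \mu=(\varepsilon/2\Lambda)^r.$$

A Hamming ball of radius $r$ has at most $Q$ points. Either (3) or (5) forces $n\ge38r$, hence $w\ge228$ and

$$Q\le w^r,\qquad \varepsilon^{-1}\le w^4,\qquad \mu^{-1}\le w^{4r},\qquad 2\cdot4^{-n}\le\eta/4. \tag{S1}$$

Let $x^W$ denote $x$ with the bits in $W$ flipped. For any matrix $B$ and fixed $W$,

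$$\sum_x|B_{x^W,x}|\le\|B\|_1, \tag{S2}$$

because the left side is the trace of $B$ times a permutation matrix with suitable phases.

An ordered pair $(x,x^W)$ of distinct optima is *primitive* if $x^{W'}\notin\mathcal M$ for every nonempty proper subset $W'\subset W$.

## S1 Expansion of a single ripple

Put $u=1-s$ and $a_i=1-4\delta_i\in[1,1.9]$. Then

$$\gamma_i:=1-s_i=a_iu-(a_i-1)u^2,$$

and $H(1-u)=H_0+V(u)$, where

$$V(u)=-\sum_i\gamma_i(X_i+h_iZ_i)+\sum_{i<j}J_{ij}\left(\sqrt{1-\gamma_i}\sqrt{1-\gamma_j}-1\right)Z_iZ_j. \tag{S3}$$

For complex $|u|\le1/8$ we have $|\gamma_i|\le3|u|$ and $|\sqrt{1-\gamma_i}-1|\le|\gamma_i|$. Thus $V(u)=\sum_{j\ge1}u^jV_j$ is analytic there, and $\|V(u)\|\le9\Lambda|u|$.

Write $f(t)=\int\hat f(\omega)e^{-\mathrm i\omega t}d\omega$. The function $\hat f$ is a convolution of $2n$ uniform probability densities and is supported in $[-\Omega,\Omega]$, where $\Omega=1/(2n)$. With $F_k=\int_{\mathbb R}f^k$,

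$$1\le F_k\le\ell\quad(1\le k\le n),\qquad \int_{|t|>\ell}f\le\frac{2\ell\pi^{-2n}}{2n-1}\le\ell\,8^{-n}. \tag{S4}$$

The upper bound on $F_k$ is the integral of the squared sinc function. The lower bound holds because the probability density $\hat f^{*k}$ is supported in $[-1/2,1/2]$ and is at most $F_k/2\pi$.

**Lemma 1.** *Let $U(\zeta)$ be the propagator of one ripple. There are operators $S_0=I,S_1,\dots,S_n$ of norm at most one with the following properties.*

*(a) $\|U(\zeta)-\sum_{k\le n}\zeta^kS_k\|\le8^{-n}$ for $0\le\zeta\le1$.*

*(b) $S_k$ changes at most $k$ bits. It is a polynomial in $a$ of total degree at most $k$, whose degree-$k$ part is obtained by replacing $\gamma_i$ with $a_iu$.*

*(c) $[S_k,\Pi]=0$.*

*(d) If $(x,y)$ is primitive, $y=x^W$ and $|W|=q\le r$, then $(S_q)_{yx}=\mathrm i\,\tau_{xy}\prod_{i\in W}a_i$, where $\tau_{xy}\ge\mu$ is independent of $a$.*

*Proof.* (a) Let $S(\zeta)$ be the interaction-picture propagator of $H_0+V(\varepsilon\zeta f(t))$ over the whole real line. For complex $|\zeta|\le8$,

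$$\int\|V\|\,dt\le9\Lambda\varepsilon\ell|\zeta|=|\zeta|/8.$$

The Dyson series is therefore analytic and bounded by $e$. Cauchy's estimate gives $S(\zeta)=\sum_k\zeta^kS_k$ with $\|S_k\|\le e\,8^{-k}$.

For $\zeta\in[0,1]$, the terms with $k>n$ total at most $e\,8^{-n}/7$. By (S4), restricting time to $[-\ell,\ell]$ changes the propagator by at most $8^{-n}/8$. The restricted propagator equals $U(\zeta)$ because $e^{\mathrm iH_0\ell}=I$.

(b) Each $S_k$ is a sum of integrals of products of diagonal phases and operators $V_j$ whose indices sum to $k$. Each $V_j$ changes at most one bit and has degree at most $j$ in $a$. Any term using the $u^2$ part of some $\gamma_i$ has smaller degree.

(c) Start from $x\in\mathcal M$ at $t=-\infty$ and expand the Schrödinger state as $\sum_k\zeta^k\psi_k(t)$. Then $\psi_0=|x\rangle$ and, for $k\ge1$,

$$\mathrm i\psi_k'=H_0\psi_k+g_k,\qquad g_k=\sum_{j=1}^k(\varepsilon f)^jV_j\psi_{k-j},\qquad \psi_k(-\infty)=0.$$

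We show inductively, for $k\le n$, that $\psi_k$ is bounded and has distributional Fourier support in $[-k\Omega,k\Omega]$. The induction hypothesis makes $g_k$ integrable, with Fourier support in that interval, which lies in $[-1/2,1/2]$.

If $\mathcal E(z)=0$, the component $\psi_{k,z}$ is a bounded antiderivative of $-\mathrm ig_{k,z}$ and has the required support. If $\mathcal E(z)\ge1$, then

$$\psi_{k,z}(t)=\int\frac{\hat g_{k,z}(\omega)}{\omega-\mathcal E(z)}e^{-\mathrm i\omega t}d\omega. \tag{S5}$$

Indeed, this expression solves the differential equation and vanishes at both ends of the real line by the Riemann–Lebesgue lemma. This completes the induction.

Vanishing at $+\infty$ shows that $S_k$ preserves the range of $\Pi$. Unitarity for real $\zeta$ gives $S_k^\dagger=-\sum_{j<k}S_j^\dagger S_{k-j}$. By induction, $S_k^\dagger$ also preserves that range, which proves (c).

(d) Let $z=x^{W'}$, where $W'\subseteq W$ and $|W'|=k\ge1$. Since $\psi_j$ is supported within distance $j$ of $x$, only the transverse part of $V_1$ contributes to $g_{k,z}$:

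$$g_{k,z}=-\varepsilon f\sum_{i\in W'}a_i\psi_{k-1,z^{\{i\}}}.$$

For $k<q$, primitivity gives $\mathcal E(z)\ge1$. Equation (S5) then becomes

$$\hat\psi_{k,z}=\frac{\varepsilon}{\mathcal E(z)-\omega}\sum_{i\in W'}a_i\,\hat f*\hat\psi_{k-1,z^{\{i\}}}.$$

Here $\hat\psi_{0,x}$ is the unit mass at zero, $\hat f\ge0$, and $0<\mathcal E(z)-\omega\le2\Lambda$ on the support. Finally, $(S_q)_{yx}=-2\pi\mathrm i\,\hat g_{q,y}(0)$. Each ordering of $W$ thus contributes $\mathrm i\prod_{i\in W}a_i$ times an $a$-independent number that is at least $\varepsilon^q(2\Lambda)^{1-q}F_q\ge\mu$. ∎

## S2 Entropy production and edge expansion

In this section, $a$ is either fixed or drawn independently for each ripple. Let $\rho_k$ be the averaged state after $k$ ripples, and put

$$Y_k=\operatorname{tr}\Pi\rho_k,\qquad b_k=\max_{1\le j\le r}\mathbb E_a\|[S_j(a),\rho_k]\|_1.$$

**Lemma 2.** *For $k<2^n$ we have $|Y_k-Y_0|\le2\cdot4^{-n}$. Moreover,*

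$$\bar b:=2^{-n}\sum_{k<2^n}b_k\le w^{2r+3}2^{-n/2}.$$

*Proof.* Lemma 1(a,c) gives $\|[U,\Pi]\|\le2\cdot8^{-n}$. Summing over the ripples proves the first claim.

Let $\theta_k=\mathbb E\|U\rho_k-\rho_{k+1}U\|_1$, and let $\operatorname{Ent}$ denote von Neumann entropy. Since $\rho_{k+1}=\mathbb E\,U\rho_kU^\dagger$, Pinsker's inequality for the relative entropy, $D(\rho\|\rho')\ge\frac12\|\rho-\rho'\|_1^2$, gives

$$\operatorname{Ent}(\rho_{k+1})-\operatorname{Ent}(\rho_k)=\mathbb E\,D(U\rho_kU^\dagger\|\rho_{k+1})\ge\theta_k^2/2.$$

Entropy lies in $[0,N\ln2]$. Hence the mean of $\theta_k$ over $k<2^n$ is at most $\sqrt{2N\ln2}\;2^{-n/2}$.

Consider the polynomial $B(\zeta)=\sum_{j\le n}\zeta^jB_j$, where $B_j=S_j\rho_k-\rho_{k+1}S_j$. By Lemma 1(a),

$$\mathbb E\|B(\zeta)\|_1\le\theta_k+2\cdot8^{-n}.$$

The shifted Legendre polynomial of degree $l$ is bounded by one on $[0,1]$ and has squared norm $1/(2l+1)$. Its $\zeta^j$ coefficient has modulus $\binom lj\binom{l+j}j$. Expanding $B$ in these polynomials gives

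$$\|B_j\|_1\le(n+1)^2(2n^2)^j\int_0^1\|B\|_1\,d\zeta\le(2n)^{2j+2}\int_0^1\|B\|_1\,d\zeta.$$

Since $[S_j,\rho_k]=B_j-B_0S_j$, we obtain $b_k\le2(2n)^{2r+2}(\theta_k+2\cdot8^{-n})$. Averaging yields

$$\bar b\le2N(2n)^{2r+2}2^{-n/2}\le w^{2r+3}2^{-n/2}.\qquad∎$$

For $p:\mathcal M\to\mathbb R$, let $\mathcal V(p)$ be the sum of $|p_x-p_y|$ over primitive pairs at distance at most $r$. Let $\bar p$ be the mean of $p$.

**Lemma 3.** $\displaystyle\sum_x|p_x-\bar p|\le Q^2\,\mathcal V(p)/\phi_r$.

*Proof.* Let $c$ be a median of $p$. Apply the definition of $\phi_r$ to $\{p>t\}$ for $t>c$ and to $\{p<t\}$ for $t<c$. Integration over $t$ gives

$$\sum_x|p_x-\bar p|\le2\sum_x|p_x-c|\le\phi_r^{-1}\sum_{d_H(x,y)\le r}|p_x-p_y|,$$

where the last sum is over ordered pairs of optima.

Split each nonprimitive pair at an intermediate optimum, and repeat. This produces a chain of distinct primitive pairs along a shortest hypercube path. A given primitive pair occurs in at most $Q^2$ chains, because both ends of such a chain lie within distance $r$ of its first member. The triangle inequality completes the proof. ∎

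Below, for fixed $k$, we write $\sigma=\Pi\rho_k\Pi$ and $p_x=\sigma_{xx}$.

## S3 Static offsets for minimum vertex cover

Let $L$ be the graph Laplacian of $G$.

**Lemma 4.** *For MVC, $\Pi V_1\Pi$ is diagonal, with entries*

$$\mathcal D(x)=\mathrm{const}+\tfrac12a^{\mathsf T}(L-2I)x.$$

*If $G$ has no isolated edge, then $(L-2I)(x-y)\ne0$ for all distinct $x,y\in\mathcal M$.*

*Proof.* All minimum covers have the same size, so $\Pi X_i\Pi=0$. By (S3), the diagonal part of $V_1$ is

$$-\sum_ia_ih_iZ_i-\tfrac14\sum_{ij\in E(G)}(a_i+a_j)Z_iZ_j.$$

On a covered edge, $Z_iZ_j=Z_i+Z_j-1$. After this substitution, the coefficient of $x_i$ is $\frac12[(d_i-2)a_i-\sum_{j\sim i}a_j]$, as claimed.

For the second statement, put $v=x-y$ and choose $i$ with $v_i=1$. Every neighbor of $i$ lies in the cover $y$, so $v\le0$ on these neighbors. Minimality of $x$ provides a neighbor $j$ with $x_j=0$, and hence $v_j=-1$. Therefore $((L-2I)v)_i\ge d_i-1$. Exchanging the roles of $x$ and $y$ gives $((L-2I)v)_j\le-(d_j-1)$. Both entries can vanish only if $ij$ is an isolated edge. ∎

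**Proof of Theorem 1.**

*Step 1: the offset perturbation preserves yield.* Write $s_i=s\lambda_i$, where $\lambda_i=1+4\delta_i(1-s)\in[0.1,1]$. Then

$$\left|\frac{\partial s_i}{\partial\delta_i}\right|\le1,\qquad \left|\frac{\partial\sqrt{s_is_j}}{\partial\delta_i}\right|=2s(1-s)\sqrt{\lambda_j/\lambda_i}\le2.$$

The random term therefore changes $H(s)$ by at most $4\Lambda\kappa$ in norm. It changes the state after the forward anneal by at most $4\Lambda\kappa T$. Thus $|Y_0-Y|\le8\Lambda\kappa T=\eta/5$.

*Step 2: nearby optima are separated.* Put $\Delta=\eta\kappa/(8Q^2)$, so that $\Delta^{-1}\le w^{2r+2}T/\eta^2$. Call the offsets *good* if $|\mathcal D(x)-\mathcal D(y)|\ge\Delta$ for all optima with $0<d_H(x,y)\le2r$.

By Lemma 4, this difference equals a constant plus $2\kappa$ times a nonzero integer combination of the $\xi_i$. Conditioning on all but one variable with nonzero coefficient shows that it lies in $(-\Delta,\Delta)$ with probability at most $\Delta/\kappa$. It depends only on $x-y$, which has at most $r$ entries of each sign and so takes at most $Q^2$ values. The offsets are therefore good with probability at least $1-\eta/8$.

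*Step 3: nearby coherences are small.* Fix good offsets and write $A_j=\Pi S_j\Pi$. Lemma 1(c) gives $\|[A_j,\sigma]\|_1\le b_k$ for $j\le r$. Since $A_1=-\mathrm i\varepsilon F_1\mathcal D$, applying (S2) to each $W$ of size at most $2r$ gives

$$C:=\sum_{0<d_H(x,y)\le2r}|\sigma_{xy}|\le\frac{Q^2b_k}{\varepsilon\Delta}.$$

*Step 4: populations equalize.* For a primitive pair at distance $q\le r$,

$$(A_q)_{yx}(p_x-p_y)=[A_q,\sigma]_{yx}-\sum_{z\ne x}(A_q)_{yz}\sigma_{zx}+\sum_{z\ne y}\sigma_{yz}(A_q)_{zx}.$$

Take absolute values and sum over these pairs. By (S2), the commutator terms total at most $Qb_k$. In each of the other two sums, the coefficients have modulus at most one and only coherences at distance at most $2r$ occur. Each coherence occurs at most $Q$ times. Since $|(A_q)_{yx}|\ge\mu$,

$$\mathcal V(p)\le\frac{Qb_k+2QC}{\mu}\le\frac{3Q^3b_k}{\varepsilon\Delta\mu}.$$

Lemmas 2 and 3, with (S1) and (3), now give

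$$\mathbb E_k\sum_x\left|p_x-\frac{Y_k}M\right|\le\frac{3Q^5\bar b}{\varepsilon\Delta\mu\phi_r}\le\frac{3w^{13r+9}T\,2^{-n/2}}{\eta^2\phi_r}\le\frac{3\eta}w\le\frac\eta4.$$

Replacing $Y_k$ by $Y$ adds at most $\eta/4+\eta/5$. Offsets that are not good contribute at most $2\cdot\eta/8$. The total is below $\eta$, and convexity gives (4). ∎

## S4 Redrawn offsets for integer Ising problems

**Proof of Theorem 2.** The $a_i$ are now independent and uniform on $[1,1.4]$. For $|W|\le r$, let $A_W$ be the coefficient of $\prod_{i\in W}a_i$ in $\Pi S_{|W|}\Pi$. In this section, write $A_i=A_{\{i\}}$, and let $A_{ii}$ be the coefficient of $a_i^2$ in $\Pi S_2\Pi$.

Let $\pi_j$ be the degree-$j$ orthogonal polynomial for this uniform law, normalized by $\mathbb E[\pi_j(a_i)a_i^j]=1$. The Legendre formulas give $\pi_0=1$, $|\pi_1|\le15$ and $|\pi_2|\le187.5\le15^2$.

For a polynomial of total degree at most $\sum_i\nu_i$, averaging against $\prod_i\pi_{\nu_i}(a_i)$ extracts exactly the coefficient of $\prod_ia_i^{\nu_i}$. Lemma 1(b,c) therefore gives

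$$\|[A_W,\sigma]\|_1\le b',\qquad \|[A_{ii},\sigma]\|_1\le b',\qquad b':=15^rb_k.$$

By Lemma 1(b), we may compute these coefficients with $\gamma_i=a_iu$, setting all variables absent from the monomial to zero. In particular, they flip only bits whose variables occur in the monomial.

Fix a primitive pair $(x,y)$ with $y=x^W$ and $|W|\le r$. Its subcube contains no other optimum. Hence $\operatorname{span}\{|x\rangle,|y\rangle\}$ is a diagonal block of $A_W$, and also of $A_i$ and $A_{ii}$ for $i\in W$. Any operator $A$ with this block satisfies

$$[A,\sigma]_{yx}=A_{yx}(p_x-p_y)+(A_{yy}-A_{xx})\sigma_{yx}. \tag{S6}$$

*Case $|W|\ge2$.* Each $a_i$ occurs once in the monomial defining $A_W$, so a flip cannot be undone. Only the diagonal part of (S3) therefore contributes to $(A_W)_{zz}$. For $z\in\{x,y\}$, this entry is the coefficient of $\prod_{i\in W}a_i$ in

$$\exp\Big(\sum_{i\in W}\beta_i(z)a_i+\sum_{i<j\in W}\beta_{ij}(z)a_ia_j\Big),$$

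where

$$\beta_i(z)=(A_i)_{zz},\qquad \beta_{ij}(z)=-\tfrac{\mathrm i}4\varepsilon^2F_2J_{ij}\langle z|Z_iZ_j|z\rangle.$$

Both spins of every pair in $W$ are reversed, so $\beta_{ij}(x)=\beta_{ij}(y)$. The moduli of all the $\beta$'s sum to at most $2\varepsilon\ell\Lambda<1$. The derivative of the required coefficient with respect to $\beta_i$ is another coefficient of the same exponential. It thus has modulus at most $e<3$ along the segment from $\beta(x)$ to $\beta(y)$.

Each $A_i$ is diagonal on this block, so $[A_i,\sigma]_{yx}=(\beta_i(y)-\beta_i(x))\sigma_{yx}$. Equation (S6) and Lemma 1(d) give

$$\mu|p_x-p_y|\le|[A_W,\sigma]_{yx}|+3\sum_{i\in W}|[A_i,\sigma]_{yx}|.$$

By (S2), the pairs with this $W$ contribute at most $(1+3r)b'/\mu$ to $\mathcal V(p)$.

*Case $W=\{i\}$.* Both states have zero energy, so $h_i+\sum_jJ_{ij}Z_j=0$ on the block. With the other variables set to zero, (S3) reduces there to

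$$-\gamma_i\left(X_i+\tfrac12h_iZ_i\right)+\tfrac18\gamma_i^2h_iZ_i+O(\gamma_i^3).$$

Consequently, on the block,

$$A_i=\mathrm i\varepsilon F_1\left(X_i+\tfrac12h_iZ_i\right),\qquad A_{ii}=\tfrac12A_i^2-\tfrac{\mathrm i}8\varepsilon^2F_2h_iZ_i.$$

The operator

$$\tilde X_i=\frac{A_i}{\mathrm i\varepsilon F_1}+\frac{4A_{ii}-2A_i^2}{\mathrm i\varepsilon^2F_2}$$

therefore equals $X_i$ on every such block, and (S6) gives $[\tilde X_i,\sigma]_{yx}=p_x-p_y$. Since $\|A_i\|\le\varepsilon\ell\Lambda\le1$, we have $\|[\tilde X_i,\sigma]\|_1\le9b'/\varepsilon^2\le b'/\mu$. By (S2), this bounds the contribution of these pairs.

Summing over $W$ and using $1+3r\le3^r$ gives $\mathcal V(p)\le Q\,45^rb_k/\mu$. Lemmas 2 and 3, with (S1) and (5), yield

$$\mathbb E_k\sum_x\left|p_x-\frac{Y_k}M\right|\le\frac{Q^3\,45^r\,\bar b}{\mu\phi_r}\le\frac{w^{10r+3}2^{-n/2}}{\phi_r}\le\frac\eta w.$$

Adding $|Y_k-Y|\le\eta/4$ proves (4). ∎

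## S5 Slow forward anneals

**Proof of Proposition 3.** The matrix $H(s)$ is analytic on $[0,1]$. For $s<1$ its ground state is simple by the Perron–Frobenius theorem. Rellich's theorem [19] provides an analytic unit eigenvector $\varphi(s)$ that continues this ground state to $s=1$.

Apply the adiabatic theorem [20] on $[0,1-u]$. On the remaining interval, Duhamel's formula bounds the additional error, up to a phase, by $\int_{1-u}^1\|\varphi'\|\,ds=O(u)$, uniformly in $T$. Letting $T\to\infty$ and then $u\to0$ shows that $P(x)\to|\langle x|\varphi(1)\rangle|^2$. By degenerate perturbation theory [19], $\varphi(1)$ is a lowest eigenvector of $\Pi V_1\Pi$ on the range of $\Pi$.

(a) For DC-OSQA, $a=\mathbf 1+4\alpha d/d_{\max}$. Since $L\mathbf 1=0$ and all optima have equal size, Lemma 4 gives

$$\mathcal D(x)=\mathrm{const}+\frac{2\alpha}{d_{\max}}\sum_i\chi_ix_i.$$

(b) Start with two hubs $v,v'$ and three common neighbors, forming $K_{2,3}$. Add $k$ disjoint four-cycles $c_1c_2c_3c_4$. In each cycle, join $c_1,c_2,c_3$ to $v$ and join $c_1$ to $v'$. This graph grows from a three-vertex path by adding vertices with two attachments each, taking each cycle in the order $c_1,c_2,c_3,c_4$.

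Covering $K_{2,3}$ requires at least two vertices, with equality only for $\{v,v'\}$. Each cycle requires at least two, with equality only for an opposite pair. All such choices together cover the graph. Hence $M=2^k$, and the radius-four graph is the $k$-dimensional hypercube, for which $\phi_4=1$.

The cycle vertices have degrees $4,3,3,2$, while $d_v=3+3k$ and $d_{v'}=3+k$. Therefore

$$\chi_{c_1}+\chi_{c_3}-\chi_{c_2}-\chi_{c_4}=12-d_v-d_{v'}=6-4k\ne0.$$

By (a), DC-OSQA selects a single cover.

For QA-Base, $H(s)/s$ equals $H_0-\frac{1-s}{s}\sum_iX_i$ up to a constant. Distinct optima are at distance at least four. The first-order effective Hamiltonian thus vanishes, and the second-order one is diagonal, with entries $-\sum_i1/\mathcal E(x^{\{i\}})$.

Adding a vertex to a cover costs one unit of energy. Removing vertex $i$ costs $2e_i-1$, where $e_i$ counts its neighbors outside the cover. Every selected cycle vertex has $e_i=2$. If $j$ cycles use $\{c_2,c_4\}$, then $e_v=3+k+j$ and $e_{v'}=3+j$. The diagonal entry is consequently

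$$\mathrm{const}-\frac1{5+2k+2j}-\frac1{5+2j}.$$

Its unique minimum is at $j=0$, which again specifies a single cover. ∎
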